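\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the sharp uncertainty principle\\ on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A function on the binary hypercube with small support has only an exponentially small fraction of its
Fourier energy in a small Hamming ball. Polyanskiy and Samorodnitsky found the optimal tradeoff between
the two sizes by developing a refined form of hypercontractivity. We give a short, self-contained proof
of their theorem which needs neither a semigroup nor any norm other than $L_2$. We multiply the function
by the $\delta n$-th power of the adjacency matrix. For small $\delta$ this barely changes the exponent
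of the size of the support, so an eigenvalue bound for small sets applies at every step. Energy at low
frequencies would grow exponentially faster than that bound permits. The eigenvalue bound is proved in
a few lines from the chain rule for entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Definitions, background}

We work with functions $f:\FF_2^n\to\mathbb{C}$, the inner product $(f,g)=\sum_x f(x)\overline{g(x)}$
and the norm $\|f\|_2=(f,f)^{1/2}$. The Fourier transform is normalized to be unitary:
$$ \hat f(\omega)=2^{-n/2}\sum_{x\in\FF_2^n}(-1)^{\langle\omega,x\rangle}f(x)\,. $$
Write $|x|$ for the Hamming weight, $B_r=\{x:|x|\le r\}$, and $h(p)=-p\ln p-(1-p)\ln(1-p)$.
For $0<\delta\le 1/2$, a string of $n$ independent $\mathrm{Bern}(\delta)$ bits equals any given point of
$B_{\delta n}$ with probability at least $e^{-nh(\delta)}$. Hence
\begin{equation}\label{eq:ball}
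  |B_{\delta n}|\le e^{nh(\delta)}\,.
\end{equation}

The adjacency operator of the hypercube is $Af(x)=\sum_{i=1}^n f(x+e_i)$, where $e_i$ is the $i$-th
unit vector. It is self-adjoint and satisfies
\begin{equation}\label{eq:adj}
  \supp Af\subset \supp f+B_1\,,\qquad \widehat{Af}(\omega)=(n-2|\omega|)\hat f(\omega)\,.
\end{equation}

For $S,\Sigma\subset\FF_2^n$ let $V_S=\{f:\supp f\subset S\}$ and
$\hat V_\Sigma=\{f:\supp\hat f\subset\Sigma\}$. How well a function can be localized on $S$ in space and
on $\Sigma$ in frequency is measured by
\begin{equation}\label{eq:cos}
  \cos\angle(V_S,\hat V_\Sigma)
  =\sup_{f\in V_S,\;g\in\hat V_\Sigma}\frac{|(f,g)|}{\|f\|_2\|g\|_2}
  =\sup_{f\in V_S}\frac{\|\hat f\,1_\Sigma\|_2}{\|f\|_2}\,,
\end{equation}
where the suprema are over non-zero functions, and are $0$ if there are none.

\subsection{Motivation and organization}

Polyanskiy and Samorodnitsky~\cite[Theorem 9]{PS} determined when~\eqref{eq:cos} is small for
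$\Sigma=B_{\rho_2n}$ and all sets of size $|S|\le e^{nh(\rho_1)}$. The threshold is the circle
$$ (1-2\rho_1)^2+(1-2\rho_2)^2=1\,. $$
Outside it the cosine is exponentially small, and inside it the cosine can be exponentially close to $1$.
The following results are the closest to this note.

\begin{itemize}
\item The proof in~\cite{PS} starts from a non-linear log-Sobolev inequality and passes to general $p$ by
the Stroock--Varopoulos comparison. A differential inequality for the level curves of
$(t,p)\mapsto\|T_tf\|_p$, where $T_t$ is the heat semigroup, and a comparison theorem for ODEs then give
hypercontractivity for functions of small support. This is expanded at $t=0$ and combined with
H\"older's inequality.

\item Kirshner and Samorodnitsky~\cite[Theorem 1.10]{KS} extended the uncertainty principle by means of a
nearly tight moment inequality for polynomials. Its proof uses Hanner's inequality and detailed estimates
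of Krawtchouk polynomials. Weinberger~\cite{W} recently used that moment inequality to locate the
threshold more precisely when a fixed fraction of the energy is to be captured.

\item Earlier, answering a question of Friedman and Tillich~\cite{FT}, Samorodnitsky~\cite{S} bounded the
largest eigenvalue of an induced subgraph of the hypercube in terms of its size. This Faber--Krahn
inequality already exhibits the right threshold. Applied to $S$, however, it only keeps~\eqref{eq:cos}
away from $1$ (see Section~\ref{sec:disc}).
\end{itemize}

This leads to the question: \textit{is an eigenvalue bound enough to get exponential decay?}
We show that it is, provided it is applied to a thin neighborhood of $S$ and used $\delta n$ times in a row.

Section~\ref{sec:eig} proves the eigenvalue bound from scratch. Section~\ref{sec:up} deduces the
uncertainty principle, verifies its sharpness, and compares the argument with earlier ones.

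\section{Eigenvalues of small subsets of the hypercube}\label{sec:eig}

\begin{lemma}\label{lem:eig}
Let $0\le\rho\le1/2$ and let $U\subset\FF_2^n$ have size $|U|\le e^{nh(\rho)}$. Then every $g\in V_U$
satisfies
\begin{equation}\label{eq:eig}
  \|1_U\cdot Ag\|_2\le 2n\sqrt{\rho(1-\rho)}\;\|g\|_2\,.
\end{equation}
\end{lemma}

\begin{remark}
The statement is equivalent to the first part of~\cite[Theorem 1.4]{S}. The proof below follows the
pattern (chain rule, then Jensen) of Wyner and Ziv's proof of Mrs.~Gerber's lemma~\cite{WZ}. The concavity
it uses is also known, see~\cite{Woo} and the case $p=2$ of~\cite[Theorem 6]{PS}.
\end{remark}

\begin{proof}
Define a continuous function $\varphi$ on $[0,\ln2]$ by
$$ \varphi(h(p))=2\sqrt{p(1-p)}\,,\qquad 0\le p\le1\,, $$
which is consistent under $p\mapsto1-p$. For $0<p<1/2$ put $\theta=\frac12\ln\frac{1-p}{p}>0$. Then
$$ \varphi'(h(p))=\frac{(1-2p)/\sqrt{p(1-p)}}{\ln\frac{1-p}{p}}=\frac{\sinh\theta}{\theta}\,. $$
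The right side is positive and increasing in $\theta$, hence decreasing in $p$. So $\varphi$ is increasing
and concave.

The operator $g\mapsto 1_U\cdot Ag$ is self-adjoint on $V_U$, so it suffices to show
$|(Ag,g)|\le n\varphi(h(\rho))$ for $g\in V_U$ with $\|g\|_2=1$. Let $X$ be a random point with
distribution $|g|^2$, and let $w(u)$ be the probability that $X$ begins with the binary string $u$.
Below, $u$ runs over the strings of lengths $0,\ldots,n-1$ with $w(u)>0$, and $p_u=w(u1)/w(u)$.
Each length contributes total weight $1$, so $\sum_u w(u)=n$. By the chain rule for Shannon entropy,
$$ \sum_u w(u)h(p_u)=H(X)\le\ln|U|\le nh(\rho)\,. $$
Every edge of the hypercube has the form $\{u0v,u1v\}$ for a unique prefix $u$ and suffix $v$.
Cauchy--Schwarz in $v$, followed by Jensen's inequality with weights $w(u)/n$, gives
\begin{align*}
  |(Ag,g)| &\le 2\sum_u\sum_v|g(u0v)|\,|g(u1v)|\le\sum_u 2\sqrt{w(u0)w(u1)}\\
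           &=\sum_u w(u)\,\varphi(h(p_u))\le n\varphi(h(\rho))\,.\qedhere
\end{align*}
\end{proof}

\section{Uncertainty principle on the hypercube}\label{sec:up}

\subsection{The sharp threshold on $\FF_2^n$}

\begin{theorem}[Polyanskiy--Samorodnitsky]\label{th:up}
Fix $\rho_1,\rho_2\in[0,1/2]$ and let $\Sigma=B_{\rho_2n}$. In each case below, the conclusion holds for
all $n\ge n_0$, where $\epsilon>0$ and $n_0$ depend only on $\rho_1$ and $\rho_2$.
\begin{enumerate}
\item[(a)] If $(1-2\rho_1)^2+(1-2\rho_2)^2>1$, then every $S\subset\FF_2^n$ with $|S|\le e^{nh(\rho_1)}$
satisfies
$$ \cos\angle(V_S,\hat V_\Sigma)\le e^{-n\epsilon}\,. $$
\item[(b)] If $(1-2\rho_1)^2+(1-2\rho_2)^2<1$, then $S=B_{\rho_1n}$ satisfies
$$ \cos\angle(V_S,\hat V_\Sigma)\ge 1-e^{-n\epsilon}\,. $$
\end{enumerate}
\end{theorem}

\begin{remark}
The new argument is the proof of (a). For (b), which is the easy direction, we use the same product
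function as~\cite{PS}.
\end{remark}

\begin{proof}[Proof of (a)]
The hypothesis says that $2\sqrt{\rho_1(1-\rho_1)}<1-2\rho_2$. By continuity we can choose
$\rho\in(\rho_1,1/2)$, and then $\delta\in(0,1/2)$, so that
$$ \kappa:=\frac{2\sqrt{\rho(1-\rho)}}{1-2\rho_2}<1\,,\qquad h(\rho_1)+h(\delta)\le h(\rho)\,. $$
Put $k=\lfloor\delta n\rfloor$ and $U=S+B_k$. By~\eqref{eq:ball} we have
$|U|\le|S|\,|B_k|\le e^{nh(\rho)}$.

Let $f\in V_S$. By~\eqref{eq:adj}, all of $f,Af,\ldots,A^kf$ are supported in $U$, and on $\Sigma$ the
operator $A$ multiplies Fourier coefficients by at least $n(1-2\rho_2)$. Parseval's identity and $k$
applications of Lemma~\ref{lem:eig} therefore give
\begin{equation}\label{eq:key}
  \bigl(n(1-2\rho_2)\bigr)^k\,\|\hat f\,1_\Sigma\|_2\;\le\;\|A^kf\|_2\;\le\;
  \bigl(2n\sqrt{\rho(1-\rho)}\bigr)^k\,\|f\|_2\,.
\end{equation}
Thus $\cos\angle(V_S,\hat V_\Sigma)\le\kappa^k$. For $n\ge1/\delta$ we have $k\ge\delta n/2$, so the claim
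holds with $\epsilon=\frac\delta2\ln\frac1\kappa$.
\end{proof}

\begin{proof}[Proof of (b)]
For $0<p<1/2$ let $f_p(x)=p^{|x|/2}(1-p)^{(n-|x|)/2}$, so that $f_p^2$ is the distribution of $n$
independent $\mathrm{Bern}(p)$ bits. Transforming one coordinate at a time, we find
$$ \hat f_p=f_q\,,\qquad
   q=\tfrac12\bigl(\sqrt{1-p}-\sqrt p\,\bigr)^2=\tfrac12-\sqrt{p(1-p)}\,. $$
The hypothesis says that $\frac12-\sqrt{\rho_1(1-\rho_1)}<\rho_2$, and in particular $\rho_1>0$.
So there is $p\in(0,\rho_1)$ with $q<\rho_2$. Put $\eta=\min(\rho_1-p,\rho_2-q)>0$.

Let $f_p-a$ and $f_p-b$ be the orthogonal projections of $f_p$ onto $V_S$ and $\hat V_\Sigma$.
Then $\|a\|_2^2$ and $\|b\|_2^2$ are the probabilities that $\mathrm{Bin}(n,p)>\rho_1n$ and that
$\mathrm{Bin}(n,q)>\rho_2n$. Hoeffding's inequality~\cite{H},
$\mathbb{P}[\mathrm{Bin}(n,s)\ge(s+\eta)n]\le e^{-2n\eta^2}$, bounds each of them by $e^{-2n\eta^2}$.
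Both projections are real and have norm at most $1$, so
$$ \cos\angle(V_S,\hat V_\Sigma)\ge(f_p-a,f_p-b)=1-\|a\|_2^2-\|b\|_2^2+(a,b)\ge1-3e^{-2n\eta^2}\,. $$
The claim follows with $\epsilon=\eta^2$ for $n\ge\eta^{-2}\ln3$.
\end{proof}

\subsection{Discussion}\label{sec:disc}

The neighborhood $U$ is what produces the exponential decay. If Lemma~\ref{lem:eig} is applied once, to
$S$ itself, then a unit vector $f\in V_S$ with $\|\hat f1_\Sigma\|_2^2=c$ satisfies
$$ n(1-2\rho_2)c-n(1-c)\le(Af,f)\le2n\sqrt{\rho_1(1-\rho_1)}\,. $$
Under the hypothesis of (a), this bounds $c$ only by a constant smaller than $1$. In~\cite{PS} the passage
from such a first-order estimate to an exponential one is the task of the refined hypercontractivity
(Theorems 3 and 7 there). Here it is done by~\eqref{eq:key}. The heat semigroup spreads a function over
the whole cube at once, so its concentration has to be tracked through $L_p$ norms. The operator $A^k$
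moves the support by at most $k$, so it is enough to count points.

The devices behind~\eqref{eq:key} have precedents. Chung~\cite{C} used the finite range of polynomials in
the adjacency matrix to relate eigenvalues to diameter. Brooks and Lindenstrauss~\cite{BL} used such
polynomials to bound the mass of eigenfunctions on small sets. Faber--Krahn inequalities are a standard
source of decay estimates for Markov chains, see e.g.~\cite{GMT}. We are not aware of an earlier proof of
Theorem~\ref{th:up} along these lines.

Working with supports loses no generality. As noted in~\cite{KS}, the method of~\cite{PS} only needs the
weaker assumption $\|f\|_1^2\le e^{nh(\rho_1)}\|f\|_2^2$, where $\|f\|_1=\sum_x|f(x)|$. That version follows
from Theorem~\ref{th:up}(a) by truncation. Take $\rho_1'\in(\rho_1,1/2)$ for which the hypothesis of (a)
still holds, let $\epsilon'$ be the corresponding exponent, and put $\gamma=h(\rho_1')-h(\rho_1)>0$.
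For $\|f\|_2=1$ set $S=\{x:|f(x)|>e^{-n\gamma}/\|f\|_1\}$. Then
$$ |S|\le e^{n\gamma}\|f\|_1^2\le e^{nh(\rho_1')}\,,\qquad \|f1_{S^c}\|_2^2\le e^{-n\gamma}\,, $$
and therefore $\|\hat f1_\Sigma\|_2\le e^{-n\epsilon'}+e^{-n\gamma/2}$ for all large $n$.

Finally, the proof gives explicit values of $\epsilon$ and $n_0$, but we have not tried to optimize them.
It does not recover the finer estimates of~\cite{KS,W}, nor the hypercontractive inequalities
of~\cite{PS}, which are of independent interest.

\end{document}
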